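\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Simpler Cut Sparsification of Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut sparsifier replaces a graph by a reweighted subset of its edges in which every cut keeps its weight up to a factor $1\pm\epsilon$. Forster and de Vos (ICALP 2022) proved that, for arbitrary integer weights, a sparsifier with $O(n\log(n)/\epsilon^2)$ edges can be found in time $O(m\cdot\min(\alpha(n)\log(m/n),\log(n)))$. This paper gives a short proof of their theorem, with the slightly better running time $O(m\log(m/n))$. The algorithm repeats one step: keep about $m/(2n)$ approximate maximum spanning forests, split the other edges into two random parts, delete the larger part, and double the weights in the smaller one. Its analysis combines Hoeffding's inequality with the fact that a cycle crosses a cut an even number of times. No earlier theorem on sparsification or on counting cuts is used.
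\end{abstract}

\section{Introduction}
Many algorithms for large graphs depend on their input only through the weights of its cuts, and they run faster if most edges are removed first. Bencz\'ur and Karger~\cite{BK15} showed that this can be done at little cost in accuracy. A reweighted subgraph $H$ of $G$ is called a \emph{$(1\pm\epsilon)$-cut sparsifier} if $|w_H(C)-w_G(C)|\le\epsilon\, w_G(C)$ for all cuts $C$. Since sparsification is a preprocessing step, its running time should be close to the time needed to read the graph.

For a graph with $n$ vertices and $m$ edges, Bencz\'ur and Karger find a sparsifier of size $O(n\log(n)/\epsilon^2)$ in time $O(m\log^2(n))$ if the weights are polynomially bounded, and in time $O(m\log^3(n))$ in general. Fung, Hariharan, Harvey, and Panigrahi~\cite{FHHP19} reach linear time, with the same size for unweighted graphs and with size $O(n\log^2(n)/\epsilon^2)$ for polynomial weights. Spectral methods~\cite{SS11} preserve more than cuts, and can reduce the size to $O(n/\epsilon^2)$~\cite{BSS12}, but they are slower. For instance, the time bound of the recent algorithm of Vaughn~\cite{Vau26} contains the term $m\log^2(n)/\epsilon^3$.

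The fastest algorithm we know of for size $O(n\log(n)/\epsilon^2)$ and unbounded weights is due to Forster and de Vos~\cite[Theorem~1.1]{FdV22}. It takes time $O(m\cdot\min(\alpha(n)\log(m/n),\log(n)))$, where $\alpha$ is the inverse Ackermann function. We are not aware of a second proof of this bound. In this paper we give an elementary one, in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with arbitrary positive integer weights, and let $\epsilon\in(0,1)$. In time $O(m\log(m/n))$ one can compute a reweighted subgraph $G_\epsilon$ with $O(n\log(n)/\epsilon^2)$ edges that, with high probability, is a $(1\pm\epsilon)$-cut sparsifier for $G$.
\end{theorem}

The bounds on time and size hold on every run. As $m\le n^2$, the factor $\log(m/n)$ is at most each of the two terms in the minimum above, so Theorem~\ref{thm:main} contains the theorem of Forster and de Vos. For polynomial weights, they obtain a second bound by first running an algorithm from~\cite{FHHP19}. A change of one parameter in our algorithm improves that bound and extends it to all weights. Figure~\ref{fig:table} compares the results.

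\begin{corollary}\label{cor:dense}
The graph $G_\epsilon$ in Theorem~\ref{thm:main} can also be computed in time
\[O\big(m+n(\log(n)/\epsilon^2)\log^2(\log(n)/\epsilon)\big).\]
\end{corollary}

\begin{figure}[t]
\centering
\begin{tabular}{|l|l|}
\hline
Algorithm & Running time\\ \hline
\textit{Unweighted} & \\
\cite{FHHP19} & $O(m)$\\[4pt]
\textit{Polynomial weights} & \\
\cite{BK15} & $O(m\log^2(n))$\\
\cite{FHHP19}, then \cite{FdV22} & $O(m+n(\log^2(n)/\epsilon^2)\alpha(n)\log(\log(n)/\epsilon))$\\[4pt]
\textit{Unbounded weights} & \\
\cite{BK15} & $O(m\log^3(n))$\\
\cite{FdV22} & $O(m\cdot\min(\alpha(n)\log(m/n),\log(n)))$\\
Theorem~\ref{thm:main} & $O(m\log(m/n))$\\
Corollary~\ref{cor:dense} & $O(m+n(\log(n)/\epsilon^2)\log^2(\log(n)/\epsilon))$\\ \hline
\end{tabular}
\caption{Time needed to find a cut sparsifier with $O(n\log(n)/\epsilon^2)$ edges.}
\label{fig:table}
\end{figure}

After an overview of the proof, Section~\ref{sc:prelim} fixes notation and states the classical subroutines we call. Section~\ref{sc:packing} constructs the forests, and Section~\ref{sc:main} uses them to prove the results above.

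\subsection*{Technical Overview}
The proof in~\cite{FdV22} rests on two theorems of Fung et al.~\cite{FHHP19}: a bound on the number of projections of cuts onto well-connected edges, and a general sampling framework derived from it. The algorithm has two different sampling phases, and both are analyzed by weight class. The second phase requires a family of reweighted auxiliary graphs that meets the connectivity and overlap conditions of the framework. The output is still too large by a logarithmic factor, which an outer loop of $O(\log^*(n))$ iterations removes. For unbounded weights, both the algorithm and its analysis are then modified. Our proof needs none of these steps.

Consider first an unweighted graph. Remove $k$ spanning forests one after the other, and let $R$ be the set of edges left over. Give each edge of $R$ a random sign, which decides whether it is deleted or doubled. The weight of a cut $C$ then changes by the sum of the signs in $C\cap R$. Some forest contains at most $|C|/k$ edges of $C$, and \emph{these edges determine $C\cap R$}: an edge of $R$ lies in $C$ exactly if its path in that forest uses an odd number of them. A union bound over the cuts of size $s$ therefore has only about $n^{s/k}$ terms, and Hoeffding's inequality bounds their relative error by $O(\sqrt{\log(n)/k})$.

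Weights add little to this. A weighted graph is the integral, over $t>0$, of the unweighted graphs formed by its edges of weight at least $t$. If the forests are built from heavy to light, then the argument applies to all of these graphs at once, and we integrate the error. With $k\approx m/(2n)$, one step removes a quarter of the edges at error $O(\sqrt{n\log(n)/m})$. When we repeat the step, the errors form a geometric series, whose sum stays below $\epsilon$ until $O(n\log(n)/\epsilon^2)$ edges are left.

Most of the ingredients have been used before. Keeping a bundle of subgraphs and sampling the other edges is the scheme of Koutis~\cite{Kou14}; see also the unweighted algorithm in~\cite{FHHP19}. Closest to our step is that of Abraham et al.~\cite{ADKKP16}, whose bundles consist of approximate maximum spanning forests. Their analysis goes through~\cite{FHHP19} and uses $\Theta(\log(W)\log^2(n)/\delta^2)$ forests for error $\delta$ and weight ratio $W$, where ours uses $O(\log(n)/\delta^2)$. Describing a cut by its edges in one tree of a packing is due to Karger~\cite{Kar00}, and Khanna, Putterman, and Sudan~\cite{KPS24} use disjoint spanning sets to sparsify codes. Passing to weight thresholds is standard for greedy matroid bases, see e.g.~\cite{DKP22}. Keeping the smaller part and summing the errors geometrically comes from discrepancy theory, see e.g.~\cite{RR20,Vau26}. We build the forests with the binary search of~\cite{FdV22}, after a sorting step based on the windowing idea of~\cite{BK15}. Our contribution is the direct analysis in Lemma~\ref{lm:signs}, and the observation that it suffices for the whole theorem.

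\section{Notation and Review}\label{sc:prelim}
Let $G=(V,E)$ be an undirected simple graph with $n\ge4$ vertices, $m$ edges, and weights $w\colon E\to\{1,\dots,W\}$. (Parallel edges can be merged beforehand in linear time.) A \emph{cut} is the set $C$ of edges with exactly one endpoint in some $U\subseteq V$. For a reweighted subgraph $H$, we write $w_H(C)$ for the total weight of these edges in $H$. For $X\subseteq E$ and real $t>0$ we put
\[X_t:=\{e\in X: w(e)\ge t\}.\]
The \emph{level} of an edge is $\ell(e):=\lfloor\log(w(e))\rfloor$. Here $\log$ has base $2$, and logarithms in running times are read as at least $1$. \emph{With high probability} means with probability at least $1-n^{-c}$, for an arbitrary constant $c\ge1$ that we now fix. We set
\[\rho:=(c+7)\ln(n).\]

\subsection{Two Classical Subroutines}
Apart from sorting and Hoeffding's inequality (Appendix~\ref{app:tail}), we use only the following two results. Both algorithms are deterministic.

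\begin{theorem}[\cite{Tar75}]\label{thm:uf}
A union-find structure on $n$ elements can be initialized and can execute $q$ operations in total time $O(q+n\log\log(n))$.
\end{theorem}

\begin{theorem}[\cite{FT87,Tar79}]\label{thm:msf}
In time $O(m+n\log(n))$, using only comparisons on the weights, one can compute a maximum spanning forest $T$ of $G$ and, for every $e\in E$, a lightest edge $b(e)$ on the path in $T$ between the endpoints of $e$.
\end{theorem}

Tarjan states both of his bounds as $O(q\,\alpha(q,n))$, for $q\ge n$ operations or paths. The forms above follow by adding dummy queries until $q\ge n\log\log(n)$, at which point $\alpha(q,n)=O(1)$.

\subsection{The Computational Model}
We work in the model of~\cite{FdV22}, where a word has $\Theta(\log(W)+\log(n))$ bits, and where arithmetic, logarithms, and random bits have unit cost. Our algorithm only compares weights, doubles them, and takes their levels. Each weight is doubled $O(\log(n))$ times, so it always fits in $O(1)$ words.

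\section{An Approximate Maximum Spanning Forest Packing}\label{sc:packing}
The endpoints of an edge $e$ outside a maximum spanning forest are joined in the forest by edges of weight at least $w(e)$. This is the only property of the forests that we need, and we can afford to lose a factor $2$ in it.

\begin{definition}\label{def:packing}
A \emph{$k$-packing} of $G$ is a partition of $E$ into forests $F_1,\dots,F_k$ and a \emph{remainder} $R$, all possibly empty, with the following property. For every $e\in R$ and every $i$, the forest $F_i$ contains a path $P_i(e)$ between the endpoints of $e$, and all edges of this path have weight at least $w(e)/2$.
\end{definition}

\begin{lemma}\label{lm:packing}
If the edges are given in order of non-increasing level, then a $k$-packing can be computed in time $O(m+kn(\log(k)+\log\log(n)))$.
\end{lemma}
\begin{proof}
Start with empty forests and scan the edges in the given order. Insert each edge into the first forest in which its endpoints are not yet connected, and into $R$ if there is no such forest. When $e$ enters $R$, every forest connects its endpoints by earlier edges. These have weight at least $2^{\ell(e)}>w(e)/2$, so the result is a $k$-packing.

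An edge enters $F_{i+1}$ only if its endpoints are connected in $F_i$. Hence, at all times, vertices connected in $F_{i+1}$ are also connected in $F_i$. One connectivity test in $F_k$ thus decides whether an edge goes to $R$. For each of the at most $kn$ other edges, binary search finds the right forest. With one union-find structure per forest, this makes $O(m+kn\log(k))$ operations in total, and Theorem~\ref{thm:uf} gives the time bound.
\end{proof}

\subsection{Sorting Unbounded Weights}
For polynomial weights there are $O(\log(n))$ levels, and bucket sort provides the required order. In general, $O(n\log(n))$ buckets suffice once some negligible edges are dropped.

\begin{lemma}\label{lm:sort}
In time $O(m+n\log(n))$ one can compute a subgraph $G'$, with its edges in order of non-increasing level, such that $(1-1/n)w_G(C)\le w_{G'}(C)\le w_G(C)$ for every cut $C$.
\end{lemma}
\begin{proof}
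Compute $T$ and $b(\cdot)$ by Theorem~\ref{thm:msf}, and let $h:=\lceil3\log(n)\rceil$. Delete every edge $e$ with $\ell(e)<\ell(b(e))-h$. Such an edge has $w(e)\le w(b(e))/n^3$. A cut $C$ that contains $e$ also contains an edge of its path in $T$, so $w(b(e))\le w_G(C)$. Thus $C$ loses at most $n^2$ edges of weight at most $w_G(C)/n^3$ each.

Since $T$ is maximum, $w(e)\le w(b(e))$ for all $e$. The level of a surviving edge $e$ therefore lies in the interval $I_f:=\{\ell(f)-h,\dots,\ell(f)\}$ of the tree edge $f=b(e)$. Sort the edges of $T$ by weight. In one pass over them, write the $O(n\log(n))$ distinct integers of $\bigcup_{f\in T}I_f$ into an array in decreasing order, and record for each $f$ the cell of $\ell(f)$. As $I_f$ fills consecutive cells, the cell of $\ell(e)$ lies $\ell(f)-\ell(e)$ places further on. We can therefore bucket sort the surviving edges in constant time each.
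\end{proof}

\section{Cut Sparsification by Repeated Halving}\label{sc:main}
The goal of this section is the following theorem, which describes one step of the algorithm.

\begin{theorem}\label{thm:step}
Let $k$ be an integer with $\log(n)\le k\le m/(2n)$. In time $O(m+kn\log(k))$ one can compute a subgraph $H$ of $G$ with at most $3m/4$ edges, each of weight $w(e)$ or $2w(e)$, that is a $(1\pm4\sqrt{\rho/k})$-cut sparsifier for $G$ with probability at least $1-n^{-c-2}$.
\end{theorem}

Before proving it, we derive the main result by iteration.

\begin{restated}[Restated]
In time $O(m\log(m/n))$ one can compute a reweighted subgraph $G_\epsilon$ with $O(n\log(n)/\epsilon^2)$ edges that, with high probability, is a $(1\pm\epsilon)$-cut sparsifier for $G$.
\end{restated}
\begin{proof}
Let $m^*:=2^{14}\rho n/\epsilon^2$. As long as the current graph has more than $m^*$ edges, replace it by the output of Theorem~\ref{thm:step}. In step $j$, when the graph has $m_j$ edges, use $k_j:=\lfloor m_j/(2n)\rfloor$. This is allowed, because $k_j\ge m_j/(4n)\ge\log(n)$. The final graph $G_\epsilon$ has at most $m^*$ edges. Step $j$ takes time $O(m_j\log(m/n))$ and $m_{j+1}\le3m_j/4$, so the total time is $O(m\log(m/n))$.

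The number $r$ of steps is at most $n^2$. Given the earlier steps, each one fails with probability at most $n^{-c-2}$, so with high probability none fails. Since $m_j\ge(4/3)^{r-j}m^*$, the error of step $j$ is
\[
\delta_j:=4\sqrt{\frac{\rho}{k_j}}\le8\sqrt{\frac{\rho n}{m_j}}=\frac{\epsilon}{16}\sqrt{\frac{m^*}{m_j}}\le\frac{\epsilon}{16}\Big(\frac34\Big)^{(r-j)/2}.
\]
From $\sum_{i\ge0}(3/4)^{i/2}<8$ we get $\sum_j\delta_j\le\epsilon/2$. Hence the weight of every cut changes by a factor between $\prod_j(1-\delta_j)\ge1-\epsilon/2$ and $\prod_j(1+\delta_j)\le\exp(\epsilon/2)\le1+\epsilon$.
\end{proof}

The corollary follows by using fewer forests in the early steps.

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Assume $m>m^*$, and take $k_j:=\lfloor\sqrt{m_jm^*}/(2n)\rfloor$, which still lies between $\log(n)$ and $m_j/(2n)$. The same calculation gives $\delta_j\le(\epsilon/16)(3/4)^{(r-j)/4}$, so $\sum_j\delta_j\le\epsilon$, and it suffices to run the algorithm with $\epsilon/2$ in place of $\epsilon$. The total time is $O(m+\sqrt{mm^*}\log(m/n))$. With $x:=m/m^*$ and $y:=\log(m^*/n)=O(\log(\log(n)/\epsilon))$, the second term equals $m^*\sqrt x\,(\log(x)+y)=O(m^*(x+y^2))=O(m+m^*y^2)$.
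\end{proof}

\subsection{The Algorithm}
Algorithm~\ref{alg:halve} carries out the step of Theorem~\ref{thm:step}. Its only random choices are the signs, which are drawn after the packing is fixed.

\begin{algorithm}[ht]
\caption{\textsc{Halve}$(G,k)$}\label{alg:halve}
Compute the sorted subgraph $G'$ by Lemma~\ref{lm:sort}.\\
Compute a $k$-packing $F_1,\dots,F_k,R$ of $G'$ by Lemma~\ref{lm:packing}.\\
Draw independent uniform signs $\sigma_e\in\{-1,1\}$ for $e\in R$, and split $R$ into two parts by sign.\\
Delete the larger part from $G'$ (either one in a tie), and double the weights in the other part.\\
\Return{the resulting graph $H$.}
\end{algorithm}

\subsection{Correctness}
Whichever part is deleted, every cut $C$ satisfies
\begin{equation}\label{eq:change}
|w_H(C)-w_{G'}(C)|=\Big|\sum_{e\in C\cap R}\sigma_ew(e)\Big|.
\end{equation}
The next lemma bounds these sums for all cuts at once.

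\begin{lemma}\label{lm:signs}
Let $F_1,\dots,F_k,R$ be a $k$-packing of a graph with $n$ vertices and weights $w$, where $1\le k\le n$. Let $\sigma_e$, $e\in R$, be independent uniform signs. With probability at least $1-n^{-c-2}$, every cut $C$ satisfies
\[\Big|\sum_{e\in C\cap R}\sigma_ew(e)\Big|\le\sqrt{8\rho/k}\cdot w(C).\]
\end{lemma}
\begin{proof}
Write $\sigma(S):=\sum_{e\in S}\sigma_e$. For an index $i$, a threshold $t>0$, and a set $A\subseteq F_i$, define
\[S(i,t,A):=\{e\in R_t: |P_i(e)\cap A|\text{ is odd}\}.\]
These sets do not depend on the signs. We claim that, with the stated probability, all of them satisfy
\begin{equation}\label{eq:good}
|\sigma(S(i,t,A))|\le\sqrt{2\rho\,|A|\,|S(i,t,A)|}.
\end{equation}
For $A=\emptyset$ or $R_t=\emptyset$, both sides are zero. For $|A|=a\ge1$, Hoeffding's inequality (Theorem~\ref{thm:hoeffding}) shows that \eqref{eq:good} fails with probability at most $2\exp(-\rho a)=2n^{-(c+7)a}$. There are at most $n$ indices $i$, at most $n^2/2$ distinct non-empty sets $R_t$, and at most $n^a$ subsets of $F_i$ of size $a$. The total failure probability is thus at most
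\[n^3\sum_{a\ge1}n^{-(c+6)a}\le2n^{-c-3}\le n^{-c-2}.\]

Now assume \eqref{eq:good}, and fix a cut $C$ and a threshold $t$. The forests are disjoint, so for some $i$ the set $A:=F_i\cap C_{t/2}$ has at most $|C_{t/2}|/k$ edges. An edge $e\in R_t$ lies in $C$ if and only if the path $P_i(e)$ between its endpoints crosses $C$ an odd number of times. All edges of this path have weight at least $t/2$, so $P_i(e)\cap C=P_i(e)\cap A$. Hence $S(i,t,A)=C\cap R_t$. This set is contained in $C_{t/2}$, so \eqref{eq:good} gives
\[|\sigma(C\cap R_t)|\le\sqrt{2\rho/k}\cdot|C_{t/2}|.\]
Finally, an edge $e\in R$ belongs to $R_t$ for $t\le w(e)$, and an edge $e\in C$ belongs to $C_{t/2}$ for $t\le2w(e)$. Therefore
\[
\Big|\sum_{e\in C\cap R}\sigma_ew(e)\Big|=\Big|\int_0^\infty\sigma(C\cap R_t)\,dt\Big|\le\sqrt{2\rho/k}\int_0^\infty|C_{t/2}|\,dt=\sqrt{8\rho/k}\cdot w(C).\qedhere
\]
\end{proof}

In Theorem~\ref{thm:step} we have $k\le m/(2n)\le n$. So Lemma~\ref{lm:signs} applies to $G'$, and moreover $1/n\le\sqrt{\rho/k}$. Together with \eqref{eq:change} and Lemma~\ref{lm:sort}, this shows that with probability at least $1-n^{-c-2}$ every cut satisfies
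\[|w_H(C)-w_G(C)|\le\big(\sqrt{8\rho/k}+1/n\big)\,w_G(C)\le4\sqrt{\rho/k}\cdot w_G(C).\]

\subsection{Size and Time Complexity}
Together the forests contain $s\le kn\le m/2$ edges, and at most half of $R$ is kept. So $H$ has at most $s+(m-s)/2\le3m/4$ edges.

Since $\log(n)\le k\le m/(2n)$, the first line of Algorithm~\ref{alg:halve} takes time $O(m)$ and the second takes time $O(m+kn\log(k))$. The remaining lines take time $O(m)$. This completes the proof of Theorem~\ref{thm:step}, and with it the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:dense}.\qed

\section{Conclusion}
We have reproved the theorem of Forster and de Vos, without the factor $\alpha(n)$, by iterating a single halving step. Their proof uses a forest packing to certify that the other edges are well connected, and then appeals to general results on sampling by connectivity. The proof becomes shorter when the forests themselves are used to list the sets on which the sampling must be accurate.

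By Corollary~\ref{cor:dense}, the running time is linear as soon as $m$ exceeds the target size by a factor $\log^2(\log(n)/\epsilon)$. Our argument does not give linear time below that density. The only superlinear part is Lemma~\ref{lm:packing}, so a linear-time construction of $k$-packings would close this gap.

\appendix
\section{A Tail Bound}\label{app:tail}
Lemma~\ref{lm:signs} uses Hoeffding's inequality~\cite{Hoe63} in the following form.

\begin{theorem}\label{thm:hoeffding}
If $Z$ is a sum of $s\ge0$ independent uniform signs and $x>0$, then $\P[|Z|>\sqrt{2xs}]\le2\exp(-x)$.
\end{theorem}
\begin{proof}
The case $s=0$ is trivial. Otherwise let $\lambda:=\sqrt{2x/s}$. Then $\E[\exp(\lambda Z)]=\cosh(\lambda)^s\le\exp(s\lambda^2/2)=\exp(x)$. By Markov's inequality, $\P[Z>\sqrt{2xs}]=\P[\exp(\lambda Z)>\exp(2x)]\le\exp(-x)$. The same holds for $-Z$.
\end{proof}

\end{document}
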